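\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
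\newcommand{\mm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Lifting the Boij--S\"oderberg Algorithm to Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Betti diagram of a graded module over a polynomial ring is a positive rational combination of pure diagrams. We show, for every module and over every field, that each step of this decomposition comes from a short exact sequence along which Betti numbers add, once we pass to a multiple of the module and extend it by a pure module of the next type. Consequently a multiple of any module has a free resolution filtered by pure complexes, in which the extra terms cancel in pairs. The main tool is an interpolation principle: morphisms from complexes on one side of a degree sequence to complexes on the other side factor through pure modules. We also use it to construct exact functors that multiply all Betti and cohomology tables and split off a prescribed pure module or supernatural bundle, as conjectured for bundles by Erman and Sam.
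\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a field $k$ and put $S=k[x_1,\dots,x_n]$. For a finitely generated graded $S$-module $M$, let $F^M$ be its minimal free resolution and $\beta(M)$ its Betti diagram. By the theorem of Eisenbud--Schreyer \cite{ES09} and Boij--S\"oderberg \cite{BS12}, there is a chain of degree sequences $d^0<\dots<d^s$ such that
\begin{equation}\label{eq:BS}
\beta(M)=\sum_{t=0}^s c_t\pi_{d^t},\qquad c_t\in\QQ_{\ge0},
\end{equation}
where $\pi_d$ is the pure diagram of type $d$. The coefficients are found by a greedy algorithm that subtracts one pure diagram at a time. The algorithm operates on tables of numbers, and it leaves the following question open.

\begin{question}\label{q:main}
Is there a construction on modules, available for every $M$, whose effect on Betti diagrams is the decomposition \eqref{eq:BS}?
\end{question}

Versions of this question were posed by Eisenbud, Erman and Schreyer \cite[Question~1.2]{EES} and by Erman and Sam \cite[Question~2.1]{ErS17}. Adapting the terminology of \cite{EES}, we call an exact sequence $0\to M'\to M\to M''\to0$ \defi{clean} if $\beta(M)=\beta(M')+\beta(M'')$. We call a module \defi{pure of type $d$} if it is zero, or is Cohen--Macaulay with a pure resolution of type $d$.

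The best answer one could hope for is a filtration of $M$ by clean sequences with pure factors. The main theorem of \cite{EES} gives one when $M$ has finite length and the $d^t$ are far apart. In general there is none, since the diagrams $c_t\pi_{d^t}$ need not be integral. Passing to a direct sum of copies of $M$ does not repair this: it fails already for $k[x,y]/(x,y^2)$ \cite[Example~4.5]{SW}. For vector bundles in characteristic zero, Erman and Sam \cite[\S1.2]{ErS16} obtain a filtration after a Fourier--Mukai transform, provided that all the summands in the decomposition come from one special collection. The duality behind \eqref{eq:BS} has been categorified by Eisenbud and Erman \cite{EE}, but their pairing does not decompose the module.

We give an answer to Question~\ref{q:main} with no hypothesis on $M$. Say that two degree sequences $d<e$ are \defi{linked} if
\begin{equation}\label{eq:linked}\tag{$*$}
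e_i<d_{i+1}\quad\text{whenever } d_{i+1}<\infty .
\end{equation}
A chain is linked if its consecutive terms are. Every chain can be refined to a linked one (Lemma~\ref{lem:refine}), and we allow zero coefficients in \eqref{eq:BS}. So it is no restriction to assume that the chain in \eqref{eq:BS} is linked.

\begin{theorem}[Lifting the algorithm]\label{thm:main}
Let $M$ be any finitely generated graded $S$-module, and write $\beta(M)$ as in \eqref{eq:BS} along a linked chain. Let $m\ge1$, and let $P^0,\dots,P^{s-1}$ be any pure modules with $\beta(P^t)=mc_t\pi_{d^t}$. Put $M^0=M^{\oplus m}$ and $Q^0=0$. Then for $0\le t<s$ there are clean exact sequences
\begin{gather*}
0\to Q^{t+1}\to X^t\to M^t\to0,\\
0\to M^{t+1}\to X^t\to P^t\oplus Q^t\to0,
\end{gather*}
in which $Q^{t+1}$ is pure of type $d^{t+1}$. For every $t$ we have
\[
\beta(M^t)=\beta(Q^t)+m\sum_{u\ge t}c_u\pi_{d^u}.
\]
In particular $M^s$ is pure of type $d^s$.
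\end{theorem}

Modules $P^t$ as in the statement exist for all sufficiently divisible $m$. If all the $Q^t$ were zero, the $M^t$ would form a clean filtration of $M^{\oplus m}$ with pure factors. In general each step borrows a pure module of the next type, and the following step returns it. On free resolutions this gives an actual filtration, at the price of minimality.

\begin{cor}\label{cor:filtration}
In the situation of Theorem~\ref{thm:main}, the module $M^{\oplus m}$ has a free resolution filtered by subcomplexes whose successive quotients are the pure complexes
\[
F^{M^s},\quad F^{P^{s-1}\oplus Q^{s-1}},\quad F^{Q^s}[1],\quad\dots,\quad F^{P^1\oplus Q^1},\quad F^{Q^2}[1],\quad F^{P^0},\quad F^{Q^1}[1].
\]
\end{cor}

When the degrees in different columns of $\beta(M)$ do not overlap, one extension does all the work.

\begin{cor}\label{cor:onestep}
If $d^0$ and $d^s$ are linked, then there are clean exact sequences
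\[
0\to Q\to X\to M^{\oplus m}\to0,\qquad 0\to Q'\to X\to P^0\oplus\dots\oplus P^{s-1}\to0
\]
with $Q$ and $Q'$ pure of type $d^s$.
\end{cor}

\begin{example}\label{ex:basic}
Let $S=k[x,y]$, $\mm=(x,y)$ and $M=S/(x,y^2)$. Then
\[
3\beta(M)=\begin{pmatrix}3&3&-\\-&3&3\end{pmatrix}
=\begin{pmatrix}2&3&-\\-&-&1\end{pmatrix}+\begin{pmatrix}1&-&-\\-&3&2\end{pmatrix}=\beta(P)+\beta(Q).
\]
Here $Q=S/\mm^2$, and $P$ has generators $a,b$ and relations $ya$, $xb$, $xa-yb$. Neither is killed by $x$, so neither is a subquotient of a sum of copies of $M$.

The module $Y=(\mm/\mm^3)(1)$ has generators $u,v$ and a single linear relation $yu=xv$. We have $Su\cong Q$ and $Y/Su\cong M$. Map $X=Y^{\oplus3}$ onto $P$ by sending the three pairs $(u,v)$ to $(a,0)$, $(0,b)$ and $(b,a)$. The three linear relations of $X$ go to independent relations of $P$. So the kernel, which has Hilbert function $(4,8)$, has no linear relation on its elements of degree $0$. We obtain clean sequences
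\[
0\to Q^{\oplus3}\to X\to M^{\oplus3}\to0,\qquad 0\to Q^{\oplus4}\to X\to P\to0 .
\]
\end{example}

\subsection*{Application: additive invariants}
Theorem~\ref{thm:main} characterizes the Boij--S\"oderberg coefficients without reference to convex geometry.

\begin{cor}\label{cor:additive}
Fix a linked chain $d^0<\dots<d^s$. Let $\varphi$ be a $\QQ$-valued invariant of the modules whose Betti diagrams have the form \eqref{eq:BS}, and suppose that $\varphi$ is additive on clean sequences. If $\varphi$ is proportional to the number of generators on pure modules of type $d^s$, then $\varphi$ is a linear function of $c_0,\dots,c_s$. The last hypothesis is automatic when $d^s$ has length $0$.
\end{cor}

\subsection*{Application: exact functors that split off a pure term}
Erman and Sam ask for an operation on modules, other than direct sum, that multiplies Betti diagrams and exposes the pure summands \cite[Problem~2.3]{ErS17}. We define an \defi{Ulrich bimodule of rank $m$} to be a graded module $U$ over $k[x_1,\dots,x_n,y_1,\dots,y_n]$ that is free on $m\geq 1$ generators of degree $0$ over $k[x]$ and also over $k[y]$. Let $\Phi_U(M)=U\otimes_{k[x]}M$, viewed as a module over $k[y]\cong S$. The functor $\Phi_U$ is exact and multiplies every Betti diagram by $m$. On $\PP^{n-1}$ it is an exact Fourier--Mukai transform that multiplies every cohomology table $\gamma(\cF)$ by $m$ (see \S\ref{sec:functors}).

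\begin{theorem}\label{thm:functor}
\mbox{}
\begin{enumerate}
\item Let $M\neq0$ be a module, and let $P$ be any pure module whose type is the smallest degree sequence with nonzero coefficient in \eqref{eq:BS}. There are an Ulrich bimodule $U$ and a clean exact sequence
\[
0\to K\to\Phi_U(M)\to P\to0 .
\]
\item Let $\cE\ne0$ be a vector bundle on $\PP^{n-1}$, with $n\geq 2$. Let $\cG$ be any supernatural bundle whose root sequence is the largest one in the Boij--S\"oderberg decomposition of $\gamma(\cE)$. There are an Ulrich bimodule $U$ and an exact sequence of vector bundles
\[
0\to\cG\to\Phi_U(\cE)\to\cE'\to0\qquad\text{with}\qquad\gamma(\Phi_U(\cE))=\gamma(\cG)+\gamma(\cE').
\]
\end{enumerate}
\end{theorem}

The largest root sequence is the one removed first by the decomposition algorithm of \cite{ES10}. Thus part (2) proves the statement of \cite[Conjecture~2.2]{ErS17}, which asks for a transform containing a positive number of copies of $\cG$. It does so over any field, and with a transform that scales all cohomology tables. In contrast with Theorem~\ref{thm:main}, the piece split off here need not exhaust the first coefficient; see \S\ref{sec:beyond}.

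\subsection*{An interpolation principle and the proof of Theorem~\ref{thm:main}}
The algorithm tells us which Betti numbers of $M^t$ should be matched with those of $P^t\oplus Q^t$. The obstruction to realizing this matching by a homomorphism is a morphism in the derived category, and we kill it by factoring it through a pure module. For a complex $A$, write $A\ge e$ (respectively $A\le e$) if its $i$th Betti numbers lie in degrees $\ge e_i$ (respectively $\le e_i$) for every $i$.

\begin{theorem}[Interpolation principle]\label{thm:interp}
Let $e$ be a degree sequence of length $q$. Let $A\ge e$ and $B\le e$ be bounded complexes of finitely generated graded $S$-modules, supported in codimension at least $q$. Then every morphism $A\to B$ in the derived category factors through a pure module of type $e$.
\end{theorem}

The closest earlier result is that of Berkesch, Erman, Kummini and Sam \cite{BEKS}, who show that comparability of degree sequences is detected by nonzero maps between suitably chosen pure modules. In Theorem~\ref{thm:interp} the source, the target and the map are arbitrary. We deduce it from the case of linear resolutions, which we prove by induction on the codimension. The inductive step is a form of Higman's linearization trick \cite{Hig}, with the entries of the matrix replaced by maps between Ulrich modules. Factoring a form into linear maps is also the idea behind the construction of Ulrich modules on complete intersections in \cite{HUB}.

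After fixing notation in \S\ref{sec:background}, we treat linear resolutions in \S\ref{sec:ulrich} and prove the interpolation principle in \S\ref{sec:interp}. Theorem~\ref{thm:main} and its corollaries are proved in \S\ref{sec:proof}, and \S\ref{sec:beyond} describes their limits. The two parts of Theorem~\ref{thm:functor} occupy \S\ref{sec:functors} and \S\ref{sec:bundles}.

\section{Notation and Background on Boij--S\"oderberg Theory}\label{sec:background}

Unless we say otherwise, modules are finitely generated and graded, and maps have degree $0$. We write $D(S)$ for the bounded derived category of such modules. Complexes are indexed homologically, with $X[1]_i=X_{i-1}$, and $X^*=\RHom(X,S)$. We abbreviate $\Tor_i^S(X,k)$ to $\Tor_i(X)$ and put $\beta_{i,j}(X)=\dim\Tor_i(X)_j$. A short exact sequence of modules is clean exactly when its second map is surjective on every $\Tor_i$.

Representing $X$ by its minimal free complex, we see that
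\begin{equation}\label{eq:toK}
\Hom_{D(S)}(X,k(-j)[i])=\Hom_k(\Tor_i(X)_j,k).
\end{equation}
Since $k^*=k(n)[-n]$, the dual statement is:
\begin{equation}\label{eq:fromK}
\text{every element of $\Tor_i(X)_j$ is in the image of some morphism } k(n-j)[i-n]\to X.
\end{equation}
The support of $X$ is the support of its homology. We say that a form $f$ \defi{kills} $X$ if $f\cdot\id_X=0$ in $D(S)$. The forms that kill $X$ generate an ideal whose zero set is $\supp X$.

A \defi{degree sequence of length $p\le n$} is a sequence of integers $d_0<\dots<d_p$. We set $d_i=\infty$ for $i>p$ and $d_i=-\infty$ for $i<0$, and we order degree sequences termwise.

\begin{defn}
For $X\in D(S)$ we write $X\ge d$ if $j\ge d_i$ whenever $\beta_{i,j}(X)\ne0$. We write $X\le d$ if $j\le d_i$ whenever $\beta_{i,j}(X)\ne0$.
\end{defn}

So $X\ge d$ forbids terms in positions $i>p$ and says nothing about negative positions. Likewise $X\le d$ forbids terms in negative positions and says nothing about positions $i>p$.

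We use the following known results. For every degree sequence $d$ and every field there is a nonzero pure module of type $d$ \cite[Theorem~0.1]{ES09}; see \cite{EFW} for the first construction in characteristic zero. The pure modules of type $d$ are exactly the modules whose Betti diagram is a multiple of $\pi_d$ \cite{HK}. Every Betti diagram has a decomposition \eqref{eq:BS}, and its nonzero terms are unique \cite{ES09,BS12}. If $c_0\ne0$, then $d^0_i$ is the lowest degree in $\Tor_i(M)$.

\begin{lemma}\label{lem:refine}
Every finite chain of degree sequences is contained in a linked chain with the same first and last terms.
\end{lemma}

\begin{proof}
Let $d<d'$. If $d$ is longer than $d'$, replace the last finite entry of $d$ by $\infty$. Otherwise, add $1$ to $d_i$ for the largest $i$ with $d_i<d'_i$. In both cases we get a degree sequence $e$ linked to $d$ with $d<e\le d'$. After finitely many such steps we reach $d'$.
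\end{proof}

\section{Interpolation by Ulrich modules}\label{sec:ulrich}

In this section $T$ is a standard graded polynomial ring over $k$, and $\lambda_c=(0,1,\dots,c)$. An \defi{Ulrich module of codimension $c$} is a pure $T$-module of type $\lambda_c$. If such a module $U$ has a system of parameters $t_1,\dots,t_r$ of linear forms, then $U/(t)U$ has finite length and regularity $0$. Hence $U$ is a free $k[t]$-module generated in degree $0$.

We need to keep supports in good position. Fix a finite set $\cL$ of linear subspaces of $\Spec T$, one of which is $\Spec T$ itself.

\begin{defn}
A closed cone in $\Spec T$ is \defi{$c$-small} if it meets each $\Lambda\in\cL$ in codimension at least $c$ in $\Lambda$. An object of $D(T)$ is $c$-small if its support is.
\end{defn}

Smallness is preserved by duals, cones, submodules and quotients.

\begin{theorem}\label{thm:ulrich}
Suppose that every $\Lambda\in\cL$ has dimension at least $c$. Let $A\ge\lambda_c$ and $B\le\lambda_c$ be $c$-small objects of $D(T)$. Then every morphism $\alpha\colon A\to B$ factors through a $c$-small Ulrich module of codimension $c$.
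\end{theorem}

Complexes with finite length homology are $c$-small. So Theorem~\ref{thm:ulrich}, applied to the morphisms in \eqref{eq:fromK} and \eqref{eq:toK} with $i=j=0$, gives the following statement for the same value of $c$.

\begin{cor}\label{cor:cover}
With $A$ and $B$ as above, there are $c$-small Ulrich modules $U,U'$ of codimension $c$, a morphism $U\to B$ that is surjective on $\Tor_0$ in degree $0$, and a morphism $A\to U'$ that is injective on $\Tor_0$ in degree $0$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:ulrich}]
We may assume that $k$ is infinite. Indeed, a factorization over $\bar k$ is defined over a finite extension $k'$. We can then restrict scalars to $T$ and compose with $k$-linear maps $k\to k'\to k$ whose composite is the identity.

We use induction on $c$. Let $c=0$, and represent $A$ and $B$ by minimal free complexes. They overlap only in position $0$, so $\alpha$ is a map $A_0\to B_0$. Here $A_0$ is generated in degrees $\ge0$ and $B_0$ in degrees $\le0$. Thus $\alpha$ factors through the free module on the degree $0$ part of $B_0$.

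Now let $c\ge1$ and put $\lambda=\lambda_{c-1}$. Until Step 4, ``Ulrich'' means ``$(c-1)$-small and Ulrich of codimension $c-1$'', and all complexes that occur are $(c-1)$-small. A \defi{linear map} is a map $V(-1)\to V'$ of Ulrich modules. We first note:
\begin{equation}\label{eq:chain}
\text{for $j\ge1$, every map $V(-j)\to V'$ of Ulrich modules is a composite of $j$ linear maps.}
\end{equation}
Indeed $V(1-j)\ge\lambda$ and $V'(1)\le\lambda$. By induction on $c$, the map factors as $V(-j)\to W(-1)\to V'$ with $W$ Ulrich. Now repeat with $V(1-j)\to W$.

\smallskip\noindent\emph{Step 1: Normalizing $A$ and $B$.}
The complex $B$ has no homology in negative positions, so it maps to the finite length module $L=H_0(B)/H_0(B)_{\ge0}$. Since $A_0$ is generated in degrees $\ge0$, the composite $A\to L$ vanishes. Hence $\alpha$ lifts to $B'=\cone(B\to L)[-1]$. The module $L$ lives in negative degrees, so $\Tor_{i+1}(L)$ lies in degrees $\le i$. Also $\Tor_0(B)\to\Tor_0(L)$ is onto. It follows that $B'\le\lambda_c$. Moreover $H_0(B')=H_0(B)_{\ge0}$ is generated in degree $0$. Replacing $B$ by $B'$, we may assume that $\Tor_0(B)$ lies in degree $0$. By Corollary~\ref{cor:cover} for $c-1$, there is then an Ulrich module $U_0$ with a morphism
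\[
\varepsilon\colon U_0\to B\quad\text{that is surjective on }\Tor_0 .
\]

The duality $X\mapsto X^\dagger=\RHom(X,T(-c))[c]$ exchanges the conditions $\ge\lambda_c$ and $\le\lambda_c$. It takes an Ulrich module to one of the form $V(-1)[1]$ with $V$ Ulrich. Apply the previous paragraph to $\alpha^\dagger\colon B^\dagger\to A^\dagger$. This changes $A$ but not $B$. We may therefore also assume that there is an Ulrich module $V$ with a morphism
\[
A[-1]\to V(-1)\quad\text{that is injective on }\Tor_{c-1}.
\]

\smallskip\noindent\emph{Step 2: A presentation that is not yet square.}
Complete $\varepsilon$ to a triangle
\[
K\xrightarrow{\ \iota\ }U_0\xrightarrow{\ \varepsilon\ }B\xrightarrow{\ \delta\ }K[1].
\]
The long exact sequence of $\Tor$ gives $K(1)\le\lambda$; the surjectivity of $\varepsilon$ on $\Tor_0$ is what makes $\Tor_{-1}(K)$ vanish. We also have $A[-1](1)\ge\lambda$. By induction there are an Ulrich module $U_1$ and morphisms
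\[
A[-1]\xrightarrow{\ a\ }U_1(-1)\xrightarrow{\ \kappa\ }K\qquad\text{with}\qquad(\kappa a)[1]=\delta\alpha .
\]
Add $V$ to $U_1$ as a summand on which $\kappa$ is zero. Then $a$ is injective on $\Tor_{c-1}$, so $C=\cone(a)$ has no $\Tor_i$ for $i\ge c$. It follows that $C\ge\lambda$. Put $\phi=\iota\kappa\colon U_1(-1)\to U_0$. Since $\iota[1]\delta=0$, we have $\phi a=0$.

We will enlarge $\phi$ to a generically invertible linear map. The new columns must map to zero in $B$, and the new rows must vanish on $A[-1]$.

\smallskip\noindent\emph{Step 3: New columns and rows.}
For $\Lambda\in\cL$, consider the components of $\Lambda\cap\supp(U_0\oplus U_1)$ of codimension exactly $c-1$ in $\Lambda$. They have positive dimension, and none lies in $\supp(A\oplus B)$. By prime avoidance there is a form $f$, of some degree $r\ge2$, that kills $A$ and $B$ and vanishes on none of these components. Then $\supp(U_0\oplus U_1)\cap V(f)$ is $c$-small.

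Since $f$ kills $B$, the map $f\colon U_0(-r)\to U_0$ lifts to $K$. We have $U_0(1-r)\ge\lambda$ and $K(1)\le\lambda$. So by induction the lift factors as $U_0(-r)\to Y_1(-1)\xrightarrow{\kappa_1}K$ with $Y_1$ Ulrich. Applying \eqref{eq:chain} to the first map, we get linear maps
\[
\sigma_i\colon Y_i(-1)\to Y_{i-1}\ \ (1\le i\le r),\qquad Y_0=Y_r=U_0,\qquad\sigma_1\cdots\sigma_r=f,\qquad\sigma_1=\iota\kappa_1 .
\]

Since $f$ kills $A$, the map $f\colon U_1(-1)\to U_1(r-1)$ factors through $C$. We have $C\ge\lambda$ and $U_1(r-1)\le\lambda$. So by induction $C\to U_1(r-1)$ factors through an Ulrich module $Z_1$. Using \eqref{eq:chain} again, we get linear maps
\[
\rho_i\colon Z_{i-1}(-1)\to Z_i\ \ (1\le i\le r),\qquad Z_0=Z_r=U_1,\qquad\rho_r\cdots\rho_1=f,\qquad\rho_1a=0 .
\]

\smallskip\noindent\emph{Step 4: Linearization.}
Put
\[
E=\bigoplus_{i=1}^{r}Y_i\oplus\bigoplus_{i=0}^{r-1}Z_i,\qquad E'=\bigoplus_{i=0}^{r-1}Y_i\oplus\bigoplus_{i=1}^{r}Z_i .
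\]
Choose a linear form $\ell$ such that $\supp(E\oplus E')\cap V(\ell)$ is $c$-small. Define $\Theta\colon E(-1)\to E'$ by giving the components of the image of $(y_1,\dots,y_r,z_0,\dots,z_{r-1})$:
\[
\begin{array}{lll}
\text{in }Y_0: & \sigma_1y_1+\phi z_0, &\\
\text{in }Y_i: & \sigma_{i+1}y_{i+1}-\ell y_i &\quad(1\le i<r),\\
\text{in }Z_i: & \rho_iz_{i-1}-\ell z_i &\quad(1\le i<r),\\
\text{in }Z_r: & \rho_rz_{r-1}. &
\end{array}
\]
This map is block triangular, with a $Y$-block and a $Z$-block on the diagonal. After inverting $\ell$ we can eliminate $y_1,\dots,y_{r-1}$ and $z_1,\dots,z_{r-1}$. The two blocks then become multiplication by $\ell^{1-r}f$ on $U_0$ and on $U_1$. So $\Theta$ is an isomorphism outside the $c$-small set
\[
\bigl(\supp(E\oplus E')\cap V(\ell)\bigr)\cup\bigl(\supp(U_0\oplus U_1)\cap V(f)\bigr).
\]
As $E$ is Cohen--Macaulay of codimension $c-1$, the kernel of $\Theta$ is zero. The module $U=\coker\Theta$ is $c$-small, and the mapping cone of $\Theta$ is a linear resolution of it of length at most $c$. Hence $U$ is an Ulrich module of codimension $c$.

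\smallskip\noindent\emph{Step 5: The factorization.}
Let $\partial\colon U\to E(-1)[1]$ be the connecting morphism. Let $\tilde\kappa\colon E(-1)\to K$ be $\kappa$ on $Z_0$, $\kappa_1$ on $Y_1$, and zero on the other summands. Then $\iota\tilde\kappa$ is the $Y_0$-component of $\Theta$. So $\tilde\kappa$ and the projection $E'\to Y_0=U_0$ extend to a morphism of triangles. Its third map $\nu\colon U\to B$ satisfies $\delta\nu=\tilde\kappa[1]\partial$, and the composite $U_0=Y_0\to U\xrightarrow{\nu}B$ is $\varepsilon$.

Let $\tilde a\colon A[-1]\to E(-1)$ be $a$ followed by the inclusion of $Z_0(-1)$. Since $\phi a=0$ and $\rho_1a=0$, we have $\Theta\tilde a=0$. So there is $\mu\colon A\to U$ with $\partial\mu=\tilde a[1]$. Then
\[
\delta\nu\mu=(\tilde\kappa\tilde a)[1]=(\kappa a)[1]=\delta\alpha .
\]
Hence $\alpha-\nu\mu$ factors through $\varepsilon$, and therefore through $\nu$. This shows that $\alpha$ factors through $U$.
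\end{proof}

\begin{remark}
The support of $U$ is in general much larger than those of $A$ and $B$. This freedom is essential, since a given variety may carry no Ulrich sheaf; see \cite{An}.
\end{remark}

\section{The Interpolation Principle and its application}\label{sec:interp}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Let $S'=k[y_1,\dots,y_q]$, and let $G$ be a pure resolution of type $e$ of a nonzero $S'$-module of finite length. Put $G^*=\Hom_{S'}(G,S')$, and let $G^\vee$ be the graded $k$-dual of $G$. Then $G^\vee$ is quasi-isomorphic to a module of finite length, whose minimal resolution is $G^*(-q)[q]$.

Let $T=S\otimes_kS'$, and let $\cL$ consist of $\Spec T$, $V(x)$ and $V(y)$. Consider the objects
\[
\tilde A=A\otimes_kG^*,\qquad\tilde B=B\otimes_kG^\vee
\]
of $D(T)$. They are supported on $\supp(A\oplus B)\times\{0\}$, so they are $q$-small.

The term $A_i\otimes G_l^*$ sits in position $i-l\le q$ and is generated in degrees $\ge e_i-e_l$. When $i\ge l$ this bound is at least $i-l$. So $\tilde A\ge\lambda_q$. Similarly, the terms of the minimal complex of $\tilde B$ sit in positions $i+q-l\ge0$ and are generated in degrees $\le e_i+q-e_l$. When the position is at most $q$ we have $i\le l$, and this bound is at most $i+q-l$. So $\tilde B\le\lambda_q$.

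The identity of $G$ is not null-homotopic. So there is a $k$-linear chain map $G^*\otimes_{S'}G=\End_{S'}(G)\to k$ of degree $0$ that sends it to $1$. By adjunction we get an $S'$-linear chain map $\tau\colon G^*\to G^\vee$ such that the composite
\[
k\xrightarrow{\ \id_G\ }G^*\otimes_{S'}G\xrightarrow{\ \tau\otimes1\ }G^\vee\otimes_{S'}G\xrightarrow{\ \mathrm{ev}\ }k
\]
is the identity. Given $\alpha\colon A\to B$, Theorem~\ref{thm:ulrich} factors $\alpha\otimes\tau\colon\tilde A\to\tilde B$ through a $q$-small Ulrich module $U$ of codimension $q$. Tensoring with $G$ over $S'$ shows that $\alpha$ is the composite
\[
A\to\tilde A\otimes_{S'}G\to U\otimes_{S'}G\to\tilde B\otimes_{S'}G\to B
\]
in the derived category of all graded $S$-modules.

It remains to identify the middle term, and we may assume $U\ne0$. The module $U$ is Cohen--Macaulay of dimension $n$. Smallness along $V(x)$ says that $x_1,\dots,x_n$ is a system of parameters for $U$. So $U$ is a free $S$-module generated in degree $0$. Smallness along $V(y)$ says that $y_1,\dots,y_q$ is a regular sequence on $U$. So $U$ is a graded free $S'$-module. Thus $U\otimes_{S'}G$ is a pure $S$-free resolution of type $e$, and the module it resolves has dimension $n-q$.
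\end{proof}

To apply the principle to modules that are not Cohen--Macaulay, we shrink their support without changing their Betti numbers in low degrees. The argument is in the spirit of Cohen--Macaulay approximation \cite{AB}.

\begin{lemma}\label{lem:shrink}
Let $M$ be a module of projective dimension at most $p\le n$, and let $r$ be an integer. There is a morphism $M\to M'$ in $D(S)$ such that $M'$ is supported in codimension at least $p$, $\Tor_i(M')=0$ for $i>p$, and $\Tor_i(M)_j\to\Tor_i(M')_j$ is bijective for all $i$ and all $j\le r$.
\end{lemma}

\begin{proof}
We construct morphisms $M=M_0\to M_1\to\dots\to M_p=M'$, each bijective on $\Tor$ in degrees $\le r$, such that
\[
\codim\supp M_b\ge b,\qquad\Tor_i(M_b)=0\ \text{ for }i>p,\qquad\codim\Ext^i(M_b,S)\ge i\ \text{ for all }i.
\]
These conditions hold for $M_0$. Suppose that $M_b$ is given and $b<p$. Let $N$ be the dual of the cohomological truncation $\tau^{\le b}(M_b^*)$. Then $\Tor_i(N)=0$ for $i>b$, and $\supp N\subseteq\supp M_b$. The cone of the natural morphism $M_b\to N$ is supported on $\bigcup_{i>b}\supp\Ext^i(M_b,S)$, which has codimension at least $b+1$.

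Choose a form $g$, of large degree $h$, that kills this cone and vanishes on no component of $\supp M_b$ of codimension $b$. Then $g\colon N(-h)\to N$ lifts to a morphism $N(-h)\to M_b$, which is an isomorphism at every prime of height at most $b$. Let $M_{b+1}$ be its cone. It is supported in codimension at least $b+1$, and it has no $\Tor_i$ for $i>p$. For $i\ge b+2$ we have $\Ext^{i-1}(N,S)=0$, so $\Ext^i(M_{b+1},S)$ embeds in $\Ext^i(M_b,S)$. This gives the third condition. Finally, $N(-h)$ has no $\Tor$ in degrees $\le r$ once $h$ is large.
\end{proof}

The next proposition carries out one step of the algorithm.

\begin{prop}\label{prop:step}
Let $d<e$ be linked. Let $M\ge d$ and $P\le e$ be modules, and suppose that the codimension of $P$ is at least the length of $e$. Assume that
\[
\beta_{i,j}(M)=\beta_{i,j}(P)\quad\text{whenever }j<e_i .
\]
Then there are a pure module $Q$ of type $e$ and clean exact sequences
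\[
0\to Q\to X\to M\to0,\qquad0\to K\to X\to P\to0 .
\]
\end{prop}

\begin{proof}
Let $p$ and $q$ be the lengths of $d$ and $e$. By \eqref{eq:linked} we have $p-1\le q\le p$. Put
\[
\Sigma=\bigoplus_{i}\bigoplus_{j<e_i}\Tor_i(P)_j[i],
\]
where $\Tor_i(P)_j$ is regarded as a sum of copies of $k(-j)$. By \eqref{eq:toK} there is a tautological morphism $\pi\colon P\to\Sigma$. A choice of isomorphisms $\Tor_i(M)_j\cong\Tor_i(P)_j$ for $j<e_i$ gives a morphism $\theta\colon M\to\Sigma$. Form the triangle
\[
B\to P\xrightarrow{\ \pi\ }\Sigma\xrightarrow{\ \delta\ }B[1].
\]

We claim that $B\le e$. The space $\Tor_l(\Sigma)$ is the sum of the spaces $\Tor_i(P)_j\otimes\bigwedge^{l-i}S_1$, which lie in degree $j+l-i$. Followed by the projection onto the summands with $i=l$, the map $\Tor_l(\pi)$ is the identity of $\Tor_l(P)_j$ for $j<e_l$. So the kernel of $\Tor_l(\pi)$ lies in degree $e_l$. The cokernel of $\Tor_{l+1}(\pi)$ is a quotient of the sum of the summands with $0\le i\le l$. These lie in degrees
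\[
j+l+1-i\le e_i+l-i\le e_l .
\]
For $l<0$ both the kernel and the cokernel vanish. This proves the claim. Note also that $B$ is supported in codimension at least $q$.

Take $M\to M'$ as in Lemma~\ref{lem:shrink}, with $r$ larger than $e_q$ and than all degrees occurring in $\Sigma$. By \eqref{eq:toK}, the morphism $\theta$ factors through $M'$. By \eqref{eq:linked}, the space $\Tor_i(M[-1])=\Tor_{i+1}(M)$ lies in degrees $>e_i$. Since $r>e_q$ and $p-1\le q$, we also get $M'[-1]\ge e$. Theorem~\ref{thm:interp}, applied to $M'[-1]\to B$, now factors $(\delta\theta)[-1]$ as
\[
M[-1]\to Q_1\to B
\]
with $Q_1$ pure of type $e$. The first map is zero on $\Tor$ for degree reasons. So its cone is a module $X_1$ in a clean sequence $0\to Q_1\to X_1\to M\to0$. The factorization extends to a morphism of triangles
\[
\begin{array}{ccccccc}
Q_1&\longrightarrow&X_1&\longrightarrow&M&\longrightarrow&Q_1[1]\\
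\downarrow&&\phantom{\psi_1}\downarrow\psi_1&&\phantom{\theta}\downarrow\theta&&\downarrow\\
B&\longrightarrow&P&\xrightarrow{\ \pi\ }&\Sigma&\xrightarrow{\ \delta\ }&B[1].
\end{array}
\]
For $j<e_i$ we have $\Tor_i(X_1)_j=\Tor_i(M)_j$, and the middle square shows that $\psi_1$ maps this space isomorphically onto $\Tor_i(P)_j$.

It remains to cover $\Tor_i(P)_{e_i}$ for $0\le i\le q$. The complex $k(n-e_i)[i-n]$ has its terms in positions $i-l$ and degrees $e_i-l$, for $0\le l\le n$. So it is $\ge e$. By \eqref{eq:fromK} and Theorem~\ref{thm:interp}, there are a pure module $Q_2$ of type $e$ and a map $\psi_2\colon Q_2\to P$ that is surjective on each $\Tor_i(P)_{e_i}$.

Put $Q=Q_1\oplus Q_2$ and $X=X_1\oplus Q_2$. The map $(\psi_1,\psi_2)\colon X\to P$ is surjective on every $\Tor_i$. So it is surjective, and its kernel $K$ gives the second clean sequence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its corollaries}\label{sec:proof}

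\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $t<s$ and that $M^t$ and $Q^t$ have been constructed, with $\beta(M^t)$ as stated. Then $M^t\ge d^t$, and $P^t\oplus Q^t$ is pure of type $d^t$. The difference
\[
\beta(M^t)-\beta(P^t\oplus Q^t)=m\sum_{u>t}c_u\pi_{d^u}
\]
has no entry $(i,j)$ with $j<d^{t+1}_i$. So Proposition~\ref{prop:step} applies to $M^t$ and $P^t\oplus Q^t$, with $d=d^t$ and $e=d^{t+1}$. Call the resulting modules $Q^{t+1}$, $X^t$ and $M^{t+1}$. Both sequences are clean, so $\beta(M^{t+1})$ is the sum of $\beta(Q^{t+1})$ and the displayed difference. At the last step $\beta(M^s)$ is a multiple of $\pi_{d^s}$, so $M^s$ is pure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filtration}]
Let $W^t$ be the cone of $M^{t+1}\oplus Q^{t+1}\to X^t$. Dividing out either summand first gives
\[
\cone(M^{t+1}\to M^t)\cong W^t\cong\cone(Q^{t+1}\to P^t\oplus Q^t).
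\]
So $W^t$ is represented by a free complex with subcomplex $F^{P^t\oplus Q^t}$ and quotient $F^{Q^{t+1}}[1]$. Given a free resolution $F$ of $M^{t+1}$, the mapping cone of $W^t[-1]\to F$ is a free resolution of $M^t$. It contains $F$ as a subcomplex with quotient $W^t$. Start from $F^{M^s}$ and descend on $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onestep}]
Apply Proposition~\ref{prop:step} to $M^{\oplus m}$ and $P^0\oplus\dots\oplus P^{s-1}$, with $d=d^0$ and $e=d^s$. The kernel $Q'$ has Betti diagram $\beta(Q)+mc_s\pi_{d^s}$, so it is pure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:additive}]
Fix one nonzero pure module of each type $d^t$. Given $M$, choose $m$ so that each $P^t$ can be taken to be a sum of copies of the fixed module. All the modules in Theorem~\ref{thm:main} have Betti diagrams of the form \eqref{eq:BS}. Adding the relations given by the clean sequences, we get
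\[
m\varphi(M)=\sum_{t<s}\varphi(P^t)+\varphi(M^s)-\varphi(Q^s).
\]
Here $\varphi(P^t)$ is a fixed multiple of $mc_t$, and $\varphi(M^s)-\varphi(Q^s)$ is a fixed multiple of $mc_s$. If $d^s$ has length $0$, then the pure modules of type $d^s$ are the sums of copies of $S(-d^s_0)$, which gives the last assertion.
\end{proof}

\section{Beyond Theorem~\ref{thm:main}}\label{sec:beyond}

Example~\ref{ex:basic} shows that the modules $Q^t$ cannot be omitted from Theorem~\ref{thm:main}, whatever the value of $m$. It also shows that the order of the factors is forced. In that example $\Hom(P,M)$ and $\Hom(P,Q)$ vanish in degree $0$. So no extension of copies of $M$ by copies of $Q$ contains $P$. The first term of the decomposition has to appear as a quotient, whereas in the widely separated case of \cite{EES} it is a submodule.

Theorems~\ref{thm:main} and~\ref{thm:functor} give up different things. The first realizes all the coefficients exactly, but it uses auxiliary pure modules. The second uses no auxiliary modules, but we do not control the rank of $U$. So the pure quotient in Theorem~\ref{thm:functor} may account for only a small part of $mc_0\pi_{d^0}$, and the same holds for bundles. In the discussion following their conjecture, Erman and Sam hope to remove the whole first term and then iterate. We have not proved this, and we leave the following question open; compare \cite[Example~6.1]{EES}.

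\begin{question}
Can the modules $Q^t$ be traded for deformations? That is, is some multiple of every module connected to a direct sum of pure modules by a sequence of flat families with constant Betti diagram?
\end{question}

Remark~\ref{rmk:deform} shows that one pure summand can always be split off in this way.

\section{Application: Exact functors on modules}\label{sec:functors}

Let $U$ be an Ulrich bimodule of rank $m$. Since $U$ is free over $k[x]$, the functor $\Phi_U$ is exact. It sends $S(-j)$ to $S(-j)^{\oplus m}$, and it sends maps given by forms of positive degree to maps of the same kind. So it preserves minimal resolutions, and $\beta(\Phi_U(M))=m\beta(M)$.

The dual $U'=\Hom_{k[y]}(U,k[y])$ is again an Ulrich bimodule. Indeed, it is Cohen--Macaulay with the same support and the same Hilbert series as $U$. So it is finite and free over $k[x]$, and generated there in degree $0$.

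The support of the sheaf $\cU=\widetilde U$ on $\PP^{2n-1}$ misses $V(x)$ and $V(y)$. So it has two finite projections $\pi_x,\pi_y$ to $\PP^{n-1}$, and both pull $\cO(1)$ back to $\cO(1)$. On sheaves we have $\Phi_U(\cF)=\pi_{y*}(\cU\otimes\pi_x^*\cF)$. This is the Fourier--Mukai transform with kernel $(\pi_x,\pi_y)_*\cU$. By the projection formula,
\[
H^i(\Phi_U(\cF)(j))=H^i(\pi_{x*}\cU\otimes\cF(j))=H^i(\cF(j))^{\oplus m}.
\]
If $\cF$ is a vector bundle, then $\cU\otimes\pi_x^*\cF$ is Cohen--Macaulay, so $\Phi_U(\cF)$ is a vector bundle. The tensor--Hom adjunction gives $\Phi_U(\cF^\vee)^\vee\cong\Phi_{U'}(\cF)$.

\begin{proof}[Proof of Theorem~\ref{thm:functor}(1)]
Let $d$ be the type of $P$, and let $p$ be its length. Then $M\ge d$, and $\Tor_i(M)_{d_i}\ne0$ for $0\le i\le p$. We may assume that $P\ne0$. As in the proof of Theorem~\ref{thm:ulrich}, we may also assume that $k$ is infinite: an Ulrich bimodule over a finite extension $k'$ is also one over $k$, and the map $P\otimes k'\to P$ given by a nonzero functional on $k'$ is surjective on $\Tor$.

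Take $M\to M'$ as in Lemma~\ref{lem:shrink}, with $r>d_p$. Then $M'\ge d$. Regard $M$ and $M'$ as objects over $k[x]$, and let $G$ be the minimal resolution of $P$ over $k[y]$. As in the proof of Theorem~\ref{thm:interp}, the complex $A=M'\otimes_kG^*$ satisfies $A\ge\lambda_p$. Moreover
\[
\Tor_0(A)_0=\bigoplus_{i=0}^p\Tor_i(M)_{d_i}\otimes\Hom_k(\Tor_i(P),k).
\]

The support of $A$ meets each of $V(x)$ and $V(y)$ in dimension at most $n-p$. Let $\Spec T\subseteq\Spec k[x,y]$ be a general linear subspace of dimension $n+p$. It meets $V(x)$ and $V(y)$ in subspaces $\Lambda_x$ and $\Lambda_y$ of dimension $p$, and these meet $\supp A$ at most in the origin. Since $\Lambda_x$ has codimension $n$ in $\Spec T$, the set $\supp A\cap\Spec T$ has dimension at most $n$. So $A\otimes^{L}T$ is $p$-small for $\cL=\{\Spec T,\Lambda_x,\Lambda_y\}$. It has the same $\Tor$ as $A$.

By Corollary~\ref{cor:cover} there is a morphism $A\otimes^LT\to U$ that is injective on $\Tor_0$ in degree $0$, where $U$ is a $p$-small Ulrich $T$-module of codimension $p$. Both $x$ and $y$ are systems of parameters for $U$, so $U$ is an Ulrich bimodule. Composing with $M\to M'$, we get a chain map $\eta\colon F^M\otimes_kG^*\to U$ over $k[x,y]$ that embeds $\Tor_0(A)_0$ in the degree $0$ part of $U$.

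The adjoint of $\eta$ is the $k[y]$-linear chain map
\[
U'\otimes_{k[x]}F^M\to G,\qquad u'\otimes v\mapsto\bigl(g\mapsto\pm u'(\eta(v\otimes g))\bigr).
\]
It induces a map $\Phi_{U'}(M)\to P$. Fix $i$ and a nonzero $v\in\Tor_i(M)_{d_i}$. The map $g\mapsto\eta(v\otimes g)$ embeds $\Hom_k(\Tor_i(P),k)$ in the degree $0$ part of $U$. Its transpose is therefore surjective. This says that the classes $u'\otimes v$, with $u'$ of degree $0$, map onto $\Tor_i(P)$. So $\Phi_{U'}(M)\to P$ is surjective on every $\Tor_i$, and its kernel $K$ gives the required clean sequence.
\end{proof}

\begin{remark}\label{rmk:deform}
Write $U=k[y]^{\oplus m}$, with $x_i$ acting by a matrix $X_i$ of linear forms. The matrices $(1-t)y_i+tX_i$ commute. They define an Ulrich bimodule whenever they carry the degree $0$ part of $U$ onto a spanning set of the degree $1$ part. This is an open condition on $t$, and it holds for $t=0$ and $t=1$. So $M^{\oplus m}$ and $\Phi_U(M)$ lie in one flat family with constant Betti diagram. Scaling the extension class in Theorem~\ref{thm:functor}(1) then connects $\Phi_U(M)$ to $K\oplus P$ in the same way.
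\end{remark}

\section{Application: Supernatural subbundles}\label{sec:bundles}

Put $w=n-1\ge1$. A supernatural bundle $\cG$ on $\PP^w$ with root sequence $z_1>\dots>z_w$ has $H^i(\cG(j))\ne0$ exactly when $z_i>j>z_{i+1}$, where $z_0=\infty$ and $z_{w+1}=-\infty$. By \cite[Theorem~0.5]{ES09}, the cohomology table of a vector bundle is a positive combination of supernatural tables whose root sequences form a chain. So for $\cE$ and $\cG$ as in Theorem~\ref{thm:functor}(2),
\begin{equation}\label{eq:bundle}
H^q(\cE(j))=0\ \text{ for }q\ge1\text{ and }j\ge z_q,\qquad\text{and}\qquad H^i(\cG(j))\ne0\ \Rightarrow\ H^i(\cE(j))\ne0 .
\end{equation}

For $h\ge1$ let $R=k[x,y]/(x_1^h-y_1^h,\dots,x_n^h-y_n^h)$ and $Z=\operatorname{Proj}R$. This is a complete intersection of dimension $w$, with finite projections $\pi_x,\pi_y$ to $\PP^w$. Put $\cK=\pi_y^*\cG\otimes\pi_x^*\cE^\vee$. Fix an integer $b$ larger than the degrees of the minimal generators of $\bigoplus_tH^0(\cG^\vee(t))$.

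\begin{lemma}\label{lem:kunneth}
For $h$ sufficiently large the following hold.
\begin{enumerate}
\item $H^a(Z,\cK(-a-1))=0$ for $0\le a<w$.
\item Let $1\le i\le w$, and assume that $i<w$ or $-j-n<b$. Then the cup product
\[
H^i(\cG(j))\otimes H^{w-i}(\cE^\vee(-j-n))\to H^w(Z,\cK(-n))
\]
is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $I^\bullet$ is a bounded complex of free modules over $S$ or $R$, in nonnegative cohomological degrees, whose sheafification is a right resolution of a bundle $\cF$. The line bundles $\cO(t)$ on $\PP^w$ and on $Z$ have no intermediate cohomology. So the hypercohomology spectral sequence shows that
\begin{equation}\label{eq:edge}
H^a(I^\bullet)_t\to H^a(\cF(t))\quad\text{is bijective for $a<w$ and injective for $a=w$.}
\end{equation}
These maps take tensor products of cocycles to cup products.

Let $G^\bullet$ be the dual of the minimal free resolution of $\bigoplus_{t\ge b}H^0(\cG^\vee(t))$. Its sheafification is a right resolution of $\cG$. By local duality, $H^w(G^\bullet)_j$ is dual to $H^0(\cG^\vee(-j-n))$ when $-j-n<b$. So in that range \eqref{eq:edge} is bijective for $a=w$ as well. Construct $E^\bullet$ for $\cE^\vee$ in the same way.

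The complex $(G^\bullet\otimes_kE^\bullet)\otimes_{k[x,y]}R$ sheafifies to a right resolution of $\cK$. For large $h$ it agrees with $G^\bullet\otimes_kE^\bullet$ in all internal degrees $\le0$. The K\"unneth formula and \eqref{eq:edge} now give (2). For $a<w$ they give
\[
H^a(Z,\cK(-a-1))=\bigoplus_{i=0}^a\bigoplus_jH^i(\cG(j))\otimes H^{a-i}(\cE^\vee(-a-1-j)).
\]
Put $q=w-a+i$, so that $q\ge i+1$. By Serre duality the second factor is dual to $H^q(\cE(j+i-q))$. If the first factor is nonzero, then $j>z_{i+1}$, and so
\[
j+i-q\ge z_{i+1}-(q-i-1)\ge z_q .
\]
In that case the second factor vanishes by \eqref{eq:bundle}. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functor}(2)]
Fix $h$ as in Lemma~\ref{lem:kunneth}, and put $\cH=\cK^\vee\otimes\omega_Z(n)$. By Serre duality, part (1) of the lemma says that $\cH$ is $0$-regular. So the $k[x,y]$-module $B=\bigoplus_{t\ge0}H^0(\cH(t))$ has a linear resolution, and $B\le\lambda_n$. It is $n$-small for $\cL=\{\Spec k[x,y],V(x),V(y)\}$. By Corollary~\ref{cor:cover} there are an Ulrich bimodule $U$ and a map $U\to B$ whose image contains $H^0(\cH)$.

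The corresponding map of sheaves gives $\cU\otimes\pi_x^*\cE^\vee\to\pi_y^*\cG^\vee\otimes\omega_Z(n)$. Push this forward by $\pi_y$ and apply the trace map $\pi_{y*}\omega_Z\to\omega_{\PP^w}=\cO(-n)$. We obtain
\[
\psi\colon\Phi_U(\cE^\vee)\to\cG^\vee .
\]

We claim that $\psi$ maps onto $H^{w-i}(\cG^\vee(-j-n))$ whenever $(i,j)$ is as in Lemma~\ref{lem:kunneth}(2). The dual of this space is $H^i(\cG(j))$. Let $g$ be a nonzero element of the dual. By \eqref{eq:bundle} there is a nonzero $\xi\in H^{w-i}(\cE^\vee(-j-n))$. By the lemma, $g\cup\xi$ is a nonzero element of $H^w(Z,\cK(-n))$, which is dual to $H^0(\cH)$. So some $u\in U$ of degree $0$ has image in $H^0(\cH)$ pairing nontrivially with $g\cup\xi$. The trace map is compatible with Serre duality, so
\[
\langle g,\psi(u\cdot\xi)\rangle=\pm\langle g\cup\xi,u\rangle\ne0 .
\]
Thus no nonzero $g$ annihilates the image of $\psi$, and the claim follows.

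Taking $i=w$, we see that $\psi$ is surjective on sections in all degrees $<b$. By the choice of $b$ it is surjective on sections in all degrees, and hence surjective as a map of bundles. Dualizing, we get a subbundle
\[
\cG\hookrightarrow\Phi_U(\cE^\vee)^\vee\cong\Phi_{U'}(\cE).
\]
By Serre duality this inclusion is injective on $H^i$ of every twist for $i\ge1$, and it is clearly injective on $H^0$. So all connecting maps in the long exact cohomology sequences vanish. If $\cE'$ is the quotient bundle, we conclude that $\gamma(\Phi_{U'}(\cE))=\gamma(\cG)+\gamma(\cE')$.
\end{proof}

Applying this to $\cE^\vee$ and dualizing, we see that any supernatural bundle with the smallest root sequence of $\cE$ occurs in the same way as a quotient of some $\Phi_U(\cE)$.

\end{document}
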